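\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[OT2,T1]{fontenc}
\DeclareSymbolFont{cyrletters}{OT2}{wncyr}{m}{n}
\DeclareMathSymbol{\Sha}{\mathalpha}{cyrletters}{"58}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Gm}{\mathbb G_m}
\newcommand{\Ga}{\mathbb G_a}
\newcommand{\G}{\Gamma}
\newcommand{\Tors}{\mathrm{Tors}}
\newcommand{\Gt}{{\Gamma,\Tors}}
\newcommand{\D}{\mathcal D}
\newcommand{\cL}{\mathcal L}
\newcommand{\cO}{\mathcal O}
\newcommand{\tG}{{\widetilde G}}
\newcommand{\tC}{{\widetilde C}}
\newcommand{\tP}{{\widetilde P}}
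\newcommand{\Rus}{R_{\mathrm{us}}}
\newcommand{\isoto}{\xrightarrow{\sim}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ex}{Ex}
\DeclareMathOperator{\Br}{Br}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\Cor}{Cor}
\DeclareMathOperator{\inv}{inv}
\DeclareMathOperator{\coker}{coker}

\begin{document}

\title[Galois cohomology of connected linear groups]{Galois cohomology of connected linear groups\\ over global function fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Borovoi and Kaletha expressed the set $H^1(F,G)$, for a reductive group $G$ over a global field $F$, through the algebraic fundamental group of $G$. We determine exactly how far their formula extends to smooth connected affine groups; the question arises only over function fields. For every such group we construct a surjection from $H^1(F,G)$ onto an abelian group given by a formula of the same shape. It is bijective if the quotient of $G$ by its split unipotent radical has commutative Cartan subgroups, and otherwise all of its fibers are infinite. The first case contains all pseudo-reductive, all commutative and all unirational groups, in every characteristic. For unirational groups the fundamental group is finitely generated and the formula of Borovoi and Kaletha holds verbatim. We also extend their formula for $H^2$ of a torus to all smooth connected commutative affine groups.
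\end{abstract}

\maketitle

\section{Introduction}

\subsection{}
Let $F$ be a global field with separable closure $F^s$, and let $G$ be a \emph{linear group} over $F$, by which we always mean a smooth connected affine group. Our subject is the pointed set $H^1(F,G)$.

Suppose first that $G$ is reductive, with algebraic fundamental group $M=\pi_1(G)$; see \cite{Bor98}. Choose a finite Galois extension $E/F$ such that the Galois action on $M$ factors through $\G=\Gal(E/F)$. Let $M[V_E]_0$ be the kernel of the sum map $\bigoplus_{w\in V_E}M\to M$, where $V_E$ is the set of places of $E$. For a function field $F$, the main theorem of Borovoi and Kaletha \cite{BK26} reads
\begin{equation}\label{e:BK}
H^1(F,G)\cong (M[V_E]_0)_\Gt\,,\qquad H^2(F,G)\cong(M[V_E]_0\otimes\Q/\Z)_\G\,,
\end{equation}
where in the second formula $G$ is a torus. For a number field one takes in addition a fiber product with the cohomology at the real places. The first formula goes back to Tate \cite{Tat66} for tori, and it also follows from Kottwitz \cite{Kot14}.

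\subsection{}
Over a number field the assumption that $G$ is reductive costs nothing, because dividing by the unipotent radical does not change $H^1(F,G)$ \cite[Lemme 1.13]{San81}. Over a function field it excludes the wound unipotent groups, the pseudo-reductive groups that are not reductive, and the extensions built from them.

For general $G$, Conrad \cite{Con12} proved that the fibers of the map $H^1(F,G)\to\prod_vH^1(F_v,G)$ are finite. Rosengarten extended Poitou--Tate duality to commutative affine groups \cite{Ros23a}. For pseudo-reductive groups he found the image of this map and showed that its non-empty fibers have equal size \cite{Ros21b}; for local fields see \cite{Ros26}. He also showed that such statements can fail for unipotent groups \cite{Ros21c}. Abelianization for pseudo-reductive groups has been studied by Gonz\'alez-Avil\'es \cite{GA24} and \DJ onlagi\'c \cite{Don25}, and the cohomology of unirational groups over fields of dimension one by Lourdeaux and Zidani \cite{LZ26}. As far as we know, no formula for the set $H^1(F,G)$ itself was available for pseudo-reductive or for unirational groups. We give one, and we find the exact class of groups for which it is valid.

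\subsection{}\label{ss:def}
From now on $F$ is a global function field of characteristic $p$. A field $K$ is \emph{admissible} if it is a finite separable extension of $F$ or of a completion $F_v$, or a separable closure of one of these. Put $X_G(K)=\Hom(G_K,\Gm)$. Let $Z_{G,n}(K)$ be the group of classes of central extensions of $G_K$ by the group scheme $\mu_n$, and let $Z_G(K)=\varinjlim_n Z_{G,n}(K)$. Extracting roots of characters embeds $X_G(K)\otimes\Q/\Z$ into $Z_G(K)$.

Let $K$ be local and let $q$ be a power of $p$. If $L/K$ is finite separable and $g\in G(L)$, then taking the fiber over $g$ defines a homomorphism
\[Z_{G,q}(K)\to H^1_{\rm fppf}(L,\mu_q)=L^\times/L^{\times q},\qquad z\mapsto z(g),\]
to a profinite group. We give $Z_{G,q}(K)$ the coarsest topology for which all these maps are continuous. The prime-to-$p$ part of $Z_{G,n}(K)$ is given the discrete topology, and so is the whole group when $K$ is not local.

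Let $M_G(K)$ be the group of homomorphisms $Z_G(K)\to\Q/\Z$ that have open kernel on each $Z_{G,n}(K)$, and whose restriction to $X_G(K)\otimes\Q/\Z$ is induced by a homomorphism $X_G(K)\to\Z$. For a finite Galois extension $E/F$ with group $\G$ we define the $\G$-module
\[M_G[V_E]_0=\ker\Big[\bigoplus_{w\in V_E}M_G(E_w)\to M_G(E)\Big],\]
where the map is the sum of the restrictions.

Write $\Rus(G)$ for the largest normal split unipotent $F$-subgroup of $G$. We consider the following condition, which depends only on $G_{F^s}$:
\begin{equation}\tag{C}
\text{the Cartan subgroups of $G/\Rus(G)$ are commutative.}
\end{equation}
It holds for commutative groups and for pseudo-reductive groups.

\begin{theorem}\label{t:main}
Let $G$ be a linear group over a global function field $F$. For every sufficiently large finite Galois extension $E/F$, with group $\G$, there is a canonical map
\[\kappa\colon H^1(F,G)\to (M_G[V_E]_0)_\Gt\,,\]
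functorial in $G$ and compatible with localization and restriction, with the following properties.
\begin{enumerate}
\item The map $\kappa$ is surjective.
\item If $G$ satisfies {\rm(C)}, then $\kappa$ is bijective.
\item If $G$ does not satisfy {\rm(C)}, then every fiber of $\kappa$ is infinite.
\item If $G$ is commutative, then $\kappa$ is an isomorphism of groups, and there is a functorial isomorphism $H^2(F,G)\isoto(M_G[V_E]_0\otimes\Q/\Z)_\G$.
\end{enumerate}
\end{theorem}

Parts (1) and (2) are Theorem \ref{t:bij}, part (3) is Theorem \ref{t:infinite}, and part (4) is Theorem \ref{t:comm}.

In general $M_G(E_w)$ depends on $w$ and is not finitely generated. This reflects the fact that a commutative pseudo-reductive group over a local field can have infinite $H^1$ \cite[Example 11.3.3]{CGP15}. The dependence disappears when $G$ is unirational, for instance when $G$ is perfect or, more generally, generated by tori.

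\begin{theorem}\label{t:uni}
Let $G$ be a unirational linear group over $F$. Then $G$ satisfies {\rm(C)}, and the Galois module $M=\pi_1(G):=M_G(F^s)$ is finitely generated. It is the usual algebraic fundamental group if $G$ is reductive. For every finite Galois extension $E/F$ such that the action on $M$ factors through $\G=\Gal(E/F)$, there is a functorial bijection
\[H^1(F,G)\isoto(M[V_E]_0)_\Gt\,.\]
\end{theorem}

\begin{remark}
The failure in Theorem \ref{t:main}(3) is not a defect of our particular map. Every $G$ has a quotient $G^\natural$ that satisfies (C) and has the same groups $M_G(K)$. Hence any functorial map from $H^1(F,G)$ to an object built from these groups factors through $\kappa$. Condition (C) fails, for example, for Gabber's non-commutative wound unipotent group \cite[Example B.2.9]{CGP15}.
\end{remark}

\begin{remark}
We do not use \eqref{e:BK}, so for reductive groups we get a second proof of it; we do not compare the two bijections. We do use Harder's vanishing theorem, the classification of Conrad, Gabber and Prasad, and Rosengarten's duality theorems.
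\end{remark}

\subsection{}
The proof in \cite{BK26} rests on cup product with Tate's class in the cohomology of a splitting field. A wound group has no separable splitting field, so we proceed differently. For each prime power $n$ we map $H^1(F,G)$ to a Galois cohomology group $B_n(F,G)$ of top degree. In top degree, corestriction gives an isomorphism $B_n(E,G)_\G\isoto B_n(F,G)$. The local invariants over $E$ then define $\kappa$ modulo $n$. For commutative $G$ nothing is lost in this way, since corestriction kills $\Sha^1(E,G)$ when $E$ is large. We pass to groups satisfying (C) by the method of Kneser, Harder and Borovoi, which uses maximal tori that are anisotropic at prescribed places. Part (3) requires control of the local points of a wound group at infinitely many places at once. We obtain it by specializing from a single field of Laurent series.

\subsection{}
Section \ref{s:structure} contains the structure theory, and Section \ref{s:ext} treats the groups $Z_G$, $B_n$ and $M_G$. In Section \ref{s:inv} we define $\kappa$ and settle the commutative case. In Section \ref{s:general} we prove surjectivity, bijectivity, and Theorem \ref{t:uni}. Section \ref{s:wound} deals with the groups for which (C) fails.

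\subsection*{Notation and terminology}
\begin{itemize}
\item $K$ and $L$ denote admissible fields. They satisfy $[K:K^p]=p$, $\mathrm{cd}_pK\le1$, and $\mathrm{cd}_\ell K\le2$ for all primes $\ell$.
\item For an abelian group $A$ we write $A[n]$, $A/n$, $A\{\ell\}$ for the $n$-torsion, the quotient by $nA$, and the $\ell$-primary torsion. We put $A^\vee=\Hom(A,\Z)$ and $A^*=\Hom(A,\Q/\Z)$. If $A$ has a topology, then $A^D\subseteq A^*$ consists of the continuous characters, that is, those with open kernel.
\item $A_\Gt$ is the torsion subgroup of the group of coinvariants $A_\G$.
\item A statement holds \emph{for large $n$} if, for each prime $\ell$, it holds for all sufficiently high powers $n$ of $\ell$.
\item $\D G$ is the derived group. A Cartan subgroup is the centralizer of a maximal torus. It is nilpotent, and over $K^s$ any two are conjugate. A unipotent linear group is \emph{wound} if it contains no copy of $\Ga$.
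\end{itemize}

\section{Structure of linear groups}\label{s:structure}

\subsection{Pseudo-reductive groups}
Since $[F:F^p]=p$, the classification in \cite{CGP15} applies for every $p$. We need the following parts of it. For (a) and (b) see \cite[Propositions 10.1.4, 10.1.6, 10.2.4 and Theorem 10.2.1]{CGP15}. For (c) and (d), which are trivial when $p>3$, see \cite[Theorem 3.4.6, \S7.2, Proposition 7.3.3 and \S\S9.8--9.9]{CGP15}.

\begin{fact}\label{f:CGP}
To a pseudo-reductive $F$-group $P$ is attached a crossed module $\rho\colon\tP\to P$, compatibly with isomorphisms and with separable algebraic extensions of $F$, as follows.
\begin{enumerate}
\item[(a)] $\tP$ is a finite product of Weil restrictions $R_{k/F}Q$, where $k/F$ is finite and $Q$ is absolutely simple and simply connected, or basic exotic, or basic non-reduced. If $P$ is itself such a product, then $\rho$ is an isomorphism.
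\item[(b)] $C\mapsto\tC=\rho^{-1}(C)$ is a bijection from the Cartan subgroups of $P$ to those of $\tP$. Both $C$ and $\tC$ are commutative, $C$ acts trivially on $\tC$, and the antidiagonal map gives an exact sequence $1\to\tC\to\tP\rtimes C\to P\to1$.
\item[(c)] Each $Q$ has a homomorphism to a simply connected semisimple $k$-group, or to the Weil restriction of such a group from $k^{1/p}$, that is bijective on points over every separable extension of $k$ of degree of imperfection one.
\item[(d)] Replace $k$ by its separable closure. Put $k'=k$ if $Q$ is semisimple and $k'=k^{1/p}$ otherwise. There are a simply connected Levi subgroup $\Lambda\subseteq Q$, which we pin, and a homomorphism $\xi\colon Q\to R_{k'/k}\Lambda_{k'}$ extending the natural map on $\Lambda$. For a simple root $a$ of $\Lambda$ put $k_a=k$ if $Q$ is exotic and $a$ is long, and $k_a=k'$ otherwise. Then $\xi(Q(k))$ contains the root elements $u_{-a}(s)$ for $s\in k_a$, and $\xi$ maps the Cartan subgroup isomorphically onto $\prod_a a^\vee(R_{k_a/k}\Gm)$.
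\end{enumerate}
\end{fact}

\begin{lemma}\label{l:cover}
Let $P$ be a pseudo-reductive $F$-group.
\begin{enumerate}
\item There is a homomorphism $f\colon\tP\to H$ to a simply connected semisimple $F$-group that is bijective on $K$-points for all $K$. It induces a bijection between the Cartan subgroups of $\tP$ and the maximal tori of $H$, and between their $K$-points. In particular, $\tP(K^s)$ is perfect.
\item Every $F^s/F$-form of $\tP$ has trivial $H^1$ over $F$.
\item For every finite set $\Sigma\subset V_F$ there is a Cartan subgroup $\tC$ of $\tP$ with $X_\tC(F_v)=0$ for all $v\in\Sigma$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) By Fact \ref{f:CGP}(a,c) it suffices to construct $f$ for $R_{k/F}H'$, where $H'$ is simply connected semisimple. Write $k=k_1^{1/q}$ with $k_1/F$ separable, and transport $H'$ to a $k_1$-group $H''$ along the $q$-th power map $k\isoto k_1$. For a $k_1$-algebra $A$ the $q$-th power map is a ring homomorphism $A\otimes_{k_1}k\to A$, which is bijective if $A$ is an admissible field. It induces the required map to $H=R_{k_1/F}H''$.

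The map $f$ is surjective and restricts to an isogeny between maximal tori. The $K^s$-points of a Cartan subgroup form the centralizer of the $K^s$-points of its maximal torus, so $f$ maps them onto the $K^s$-points of a maximal torus of $H$. Conjugacy over $F^s$ and Galois descent give the bijection.

(2) Such a form is pseudo-reductive, and its map $\rho$ is an isomorphism because this is so over $F^s$. Apply (1) and Harder's theorem \cite[Satz A]{Har75} that $H^1(F,H)=1$.

(3) Each $H_{F_v}$ has an anisotropic maximal torus \cite[\S2.4]{DeB06}. The variety of maximal tori of $H$ is smooth and rational \cite[XIV, 6.1]{SGA3}, and the $H(F_v)$-orbits on its $F_v$-points are open. Now use weak approximation and (1).
\end{proof}

The next lemma is a variant of \cite[Proposition 5.1.3]{CGP15}.

\begin{lemma}\label{l:split}
Let $\mathcal G$ be a central extension of $\tP_K$ by a commutative linear group. If the preimage of a Cartan subgroup is commutative, then the extension has a unique splitting.
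\end{lemma}

\begin{proof}
Uniqueness holds because $\tP$ is perfect, so we may assume $K=K^s$. Then $\mathcal G(K)$ is a central extension of the Chevalley group $H(K)$. By \cite[Theorems 8 and 10]{Ste68} it splits if its Steinberg symbols $c(s,t)=h_a(s)h_a(t)h_a(st)^{-1}$ are trivial. By hypothesis the elements $h_a(s)$ commute, so $c$ is symmetric. By \cite[Lemma 39 and Theorem 12]{Ste68}, $c(s,t)$ then depends only on the classes of $s$ and $t$ modulo squares, and $c(s,1-s)=c(s,-s)=1$. If $s$ is a square, we get $c(s,t)=1$. Otherwise $p=2$ and $t=x^2+sy^2$ for some $x,y\in K$. Modulo squares, $t$ is then $1$, or $-s$, or $1-s(y/x)^2$, and again $c(s,t)=1$. So there is a homomorphic section $\sigma\colon\tP(K)\to\mathcal G(K)$.

We claim that the coinvariants of $\tP(K)$ in $\Lie\tP$ vanish. It suffices to treat a group $Q$ as in Fact \ref{f:CGP}(d). The weight spaces of non-zero weight map to zero in the coinvariants. Let $Y$ be the pinning vector of a simple root $a$, and let $\xi(g)=u_{-a}(s)$. Then $\Ad(g)Y$ maps to zero, hence so does its component of weight zero. The image of this component under $d\xi$ is $\pm s\cdot da^\vee(1)$. Therefore these components span the Lie algebra of the Cartan subgroup, which proves the claim.

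By the claim there are $t_1,\dots,t_r\in\tP(K)$ such that the morphism
\[\mu\colon\tP^r\to\tP,\qquad(g_j)\mapsto\textstyle\prod_j[t_j,g_j],\]
is smooth on a neighborhood $V$ of the identity. Commutators lift canonically to a central extension, so $\sigma\circ\mu$ is given by a morphism $V\to\mathcal G$. Its two pull-backs to the smooth scheme $V\times_\tP V$ agree on $K$-points, hence it descends to the open set $\mu(V)$. Thus $\sigma$ is a morphism on $\mu(V)$, and by translation everywhere.
\end{proof}

\subsection{The quotient $G^\natural$}

\begin{lemma}\label{l:qred}
Suppose that $\Rus(G)=1$. Let $U$ be the unipotent radical of $G$ over $F$, let $T$ be a maximal torus, and let $C=Z_G(T)$. Then $\D C\subseteq U\subseteq C$, and $C/T$ is wound. A linear subgroup of $U$ that is normal (resp.\ central) in $C$ is normal (resp.\ central) in $G$.
\end{lemma}

\begin{proof}
The group $U$ is wound, so every torus centralizes it \cite[B.3.4, B.4.4]{CGP15}. Since $G$ is generated by $C$ and its tori \cite[A.2.11]{CGP15}, we get the last assertion and the inclusion $U\subseteq C$. The Cartan subgroup $C/U$ of $G/U$ is commutative and pseudo-reductive \cite[1.2.4]{CGP15}. So $U$ contains every unipotent linear subgroup of $C$, including $\D C$. Finally, an extension of $\Ga$ by a torus splits, so a copy of $\Ga$ in $C/T$ would lift to $C$ and lie in $U$.
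\end{proof}

We call $G$ \emph{good} if $\Rus(G)=1$ and its Cartan subgroups are commutative. For any $G$, let $C_1$ be a Cartan subgroup of $G_1=G/\Rus(G)$, and put
\[G_2=G_1/\D C_1,\qquad G^\natural=G_2/\Rus(G_2).\]
Then $G^\natural$ is good, and $G^\natural=G_1$ if (C) holds.

\begin{lemma}\label{l:natural}
The map $H^1(F,G)\to H^1(F,G_1)$ is bijective, and the map $H^1(F,G)\to H^1(F,G^\natural)$ is surjective.
\end{lemma}

\begin{proof}
Commutative unipotent linear groups have trivial $H^2$, because $\mathrm{cd}_pF\le1$. All $F^s/F$-forms of a split unipotent group are split and have trivial $H^1$. Now use derived series and \cite[I, \S\S5.5--5.6]{Ser97}.
\end{proof}

\begin{proposition}\label{p:good}
Let $G$ be good, let $P=G/U$, and put $\tG=\tP$. Then $\tG\to P$ lifts uniquely to $\rho\colon\tG\to G$. This is a crossed module, and Fact \ref{f:CGP}{\rm(b)} holds with $G$ in place of $P$. In particular,
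\begin{equation}\label{e:points}
G(K^s)=\rho\big(\tG(K^s)\big)\cdot C(K^s).
\end{equation}
\end{proposition}

\begin{proof}
By Lemma \ref{l:qred} the group $U$ is central, and the Cartan subgroups of $G$ are the preimages of those of $P$. Apply Lemma \ref{l:split} to $\tP\times_PG$. The lift is $G$-equivariant by uniqueness, and the other properties are inherited from $P$. Equality \eqref{e:points} holds because $\tC$ is smooth.
\end{proof}

\section{Central extensions and duality}\label{s:ext}

We drop the subscript $G$ when the group is clear.

\subsection{The groups $Z_G(K)$}
Let $\Ex_G(K)\subseteq\Pic(G_K)$ be the group of extensions $G'$ of $G_K$ by $\Gm$. A central extension by $\mu_n$ amounts to such a $G'$ with a character that restricts to $t\mapsto t^n$ on $\Gm$. Hence there is an exact sequence
\begin{equation}\label{e:kummer}
0\to X(K)/n\to Z_n(K)\to\Ex(K)[n]\to0.
\end{equation}
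Every $G'$ has such a character for some $n$: take the determinant of a representation on which $\Gm$ acts with weight one. So $\Ex(K)=Z(K)/(X(K)\otimes\Q/\Z)$.

Over a reduced base, $G$ has no non-trivial homomorphism to $\mu_n$, so central extensions by $\mu_n$ have no non-trivial automorphisms. It follows that $Z_n(K)=Z(K)[n]$, that $Z(K)\to Z(L)$ is injective for $K\subseteq L$, and that $Z$ satisfies Galois descent. Note also that an extension of a nilpotent linear group by $\Gm$ is nilpotent, so its derived group is unipotent and meets $\Gm$ trivially. In particular, an extension of a commutative linear group by $\Gm$ is commutative.

\begin{lemma}\label{l:Z}
\begin{enumerate}
\item The map $G\to G^\natural$ induces isomorphisms on $X(K)$ and on $Z(K)$.
\item Let $G$ be good, with Cartan subgroup $C$. Then over every $K$ the sequences
\[0\to Z_G\to Z_C\to Z_\tC\,,\qquad 0\to X_G\to X_C\to X_\tC\to\Ex_G\to\Ex_C\]
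are exact, and $X_C\to X_\tC$ has finite cokernel.
\item There is an integer $e\ge1$ that kills $\Ex_G(K)$ for all $K$. For $n$ prime to $p$, the group $Z_n(F^s)$ is finite and equal to $Z_n(F_v^s)$.
\end{enumerate}
\end{lemma}

\begin{proof}
For a normal linear subgroup $N$ of $G$ the sequence
\begin{equation}\label{e:left}
0\to Z_{G/N}\to Z_G\to Z_N
\end{equation}
is exact. Indeed, a splitting over $N$ is unique. So its image is normal and we can divide by it, and a splitting over $G$ of an extension pulled back from $G/N$ descends to $G/N$.

(1) A unipotent $N$ has no characters, so $Z_N=\Ex_N$. This group vanishes if $N$ is split, since then $\Pic N=0$. If $C'$ is an extension of $C_1$ by $\Gm$, then $\D C'$ splits it over $\D C_1$. Now apply \eqref{e:left}.

(2) We have $X_\tG=0$, and $Z_\tG=0$ by Lemma \ref{l:split}. So $\tG\rtimes C$ and $C$ have the same $X$ and $Z$, by \eqref{e:left}. Applying \eqref{e:left} to $\tC\subseteq\tG\rtimes C$ gives the first sequence, and likewise $X_G=\ker[X_C\to X_\tC]$. The map $\rho$ has finite kernel on the maximal torus of $\tC$, so $X_C\to X_\tC$ has finite cokernel. The kernel of $\Ex_G\to\Ex_C$ is
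\[\ker\big[X_C\otimes\Q/\Z\to X_\tC\otimes\Q/\Z\big]\big/(X_G\otimes\Q/\Z)\cong\coker[X_C\to X_\tC].\]

(3) Only finitely many such cokernels occur as $K$ varies. So by (1) and (2) we may assume that $G=C$ is commutative, with maximal torus $T$. Take for $e$ the exponent of $C/T$ times the degree of a splitting field of $T$. For $n$ prime to $p$ the isogeny $n\colon C\to C$ gives $Z_n(K^s)=\Hom(C[n],\mu_n)$.
\end{proof}

For commutative $C$ the integer $e$ in this proof also kills every $H^1(K,C)$.

\subsection{Duality for commutative groups}
For a commutative linear group $C$ let $\widehat C$ be the fppf sheaf of its characters. Then $H^1(K,\widehat C)=\Ex_C(K)$, and the cup product $H^1(K,C)\times\Ex_C(K)\to\Br K$ is, up to sign, the obstruction to lifting a torsor to an extension; see \cite[\S1.3]{Ros21b}.

\begin{fact}[Rosengarten {\cite[\S1.2]{Ros23a}, \cite[Theorem 1.1]{Ros21a}}]\label{f:dual}
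Let $C$ be a commutative linear group. Let $K$ be local and $E$ global.
\begin{enumerate}
\item[(a)] The pairing $H^1(K,C)\times\Ex_C(K)\to\Q/\Z$ has trivial kernel on both sides, and $H^2(K,C)\isoto X_C(K)^*$.
\item[(b)] For $i=1,2$ the sequence $H^i(E,C)\to\bigoplus_wH^i(E_w,C)\to H^{2-i}(E,\widehat C)^*$ is exact.
\item[(c)] For $i=1,2$ the groups $\Sha^i(E,C)$ and $\Sha^{3-i}(E,\widehat C)$ are finite and dual to each other, functorially in $C$.
\item[(d)] The group $\Ex_G(E)$ is finite for every linear group $G$.
\end{enumerate}
\end{fact}

We say that a finite Galois extension $E/F$ is \emph{adapted to $C$} if it splits the maximal torus of $C$ and restriction to $E$ kills $\Sha^2(F,\widehat C)$.

\begin{lemma}\label{l:Sha}
\begin{enumerate}
\item If $E$ is global and $X_C(E)=X_C(E_w)$ for some place $w$, then $\Sha^2(E,C)=0$.
\item Every sufficiently large $E$ is adapted to $C$. For such $E$, corestriction to $F$ kills $\Sha^1(E,C)$.
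\end{enumerate}
\end{lemma}

\begin{proof}
(1) Since $Z(E)\to Z(E_w)$ is injective, so is $\Ex(E)\to\Ex(E_w)$. Hence $\Sha^1(E,\widehat C)=0$.

(2) An element of the finite group $\Sha^2(F,\widehat C)$ dies over $F_v$, which is a filtered union of smooth $F$-algebras. So it dies over one of them \cite[Appendix D]{Ros23a}, hence at a closed point with separable residue field. Corestriction is induced by the norm $R_{E/F}C_E\to C$. The dual of the norm is the natural map $\widehat C\to R_{E/F}\widehat C_E$, which induces restriction. Now use Fact \ref{f:dual}(c).
\end{proof}

\subsection{The groups $B_n(K,G)$}
Let $n$ be a power of a prime $\ell$, and let $G$ be any linear group. We put
\begin{align*}
&d=1,&&A_n=G(K^s)^{\rm ab}/n,&&\nu_n=K^{s\times}/n&&\text{if }\ell=p,\\
&d=2,&&A_n=\Hom(Z_n(K^s),\mu_n),&&\nu_n=\mu_n&&\text{if }\ell\ne p,
\end{align*}
where $G(K^s)^{\rm ab}$ is the abelianization of the abstract group. Define $B_n(K,G)=H^d(K,A_n)$. There is a Galois-equivariant pairing $A_n\times Z_n(K^s)\to\nu_n$, given for $\ell=p$ by $(g,z)\mapsto z(g)$. Since $H^d(K,\nu_n)=(\Br K)[n]$, it induces a pairing
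\[\langle\ ,\ \rangle\colon B_n(K,G)\times Z_n(K)\to\Br K.\]
There is also a map $b_n\colon H^1(K,G)\to B_n(K,G)$. For $\ell=p$ it is induced by $G(K^s)\to A_n$. For $\ell\neq p$ it is the coboundary of the unique central extension of $G$ by $A_n$ whose push-out along each $z\in\Hom(A_n,\mu_n)=Z_n(F^s)$ is $z$; this extension descends to $F$ because it has no non-trivial automorphisms. In both cases $\langle b_n(x),z\rangle$ is the obstruction to lifting $x$ to the extension of $G$ by $\Gm$ defined by $z$. These constructions have the following properties.
\begin{enumerate}
\item[(B1)] They are functorial in $G$ and $K$. The natural map $B_{\ell n}\to B_n$ carries $b_{\ell n}$ to $b_n$ and is adjoint to the inclusion $Z_n\subseteq Z_{\ell n}$.
\item[(B2)] For $L/K$ finite Galois, $\Cor\colon B_n(L,G)_{\Gal(L/K)}\to B_n(K,G)$ is bijective. This holds because $\mathrm{cd}_\ell K\le d$; see \cite[(3.3.11)]{NSW08}.
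\item[(B3)] If $\ell=p$, then $B_n(K,G)$ is generated by the classes $\Cor_{L/K}(\chi\cup g)$ with $L/K$ finite separable, $\chi\in H^1(L,\Z/n)$ and $g\in G(L)$. Indeed, the points $g$ present $A_n$ as a quotient of a sum of modules induced from $\Z/n$, and $H^1$ is right exact on $p$-primary modules.
\item[(B4)] Inner automorphisms act trivially on $X$, $Z_n$ and $A_n$. So twisting $G$ by a cocycle $c\in Z^1(F,G)$ changes neither these groups, nor the pairing, nor the topology. The twisting bijection $\tau_c\colon H^1(F,{}_cG)\to H^1(F,G)$ satisfies $b_n(\tau_cx)=b_n(x)+b_n(c)$; for $\ell\ne p$ see \cite[I, Proposition 44]{Ser97}.
\end{enumerate}

\begin{lemma}\label{l:Bcomm}
For commutative $C$ there is a functorial exact sequence
\[0\to H^1(K,C)/n\xrightarrow{b_n}B_n(K,C)\to H^2(K,C)[n]\to0.\]
Up to sign it is adjoint to \eqref{e:kummer}, with respect to $\langle\ ,\ \rangle$ and the cup products. The map $B_{\ell n}\to B_n$ induces multiplication by $\ell$ on the right-hand terms.
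\end{lemma}

\begin{proof}
For $\ell\ne p$ we have $A_n=C[n]$, and this is the Kummer sequence. For $\ell=p$ write $A=C(K^s)$. Since $\mathrm{cd}_pK\le1$, the map $n\colon A\to nA$ is surjective on $H^1$ and bijective on $H^2$. Now take the cohomology of $0\to nA\to A\to A/n\to0$. Adjointness on $H^1$ was noted above, and on $H^2$ it follows from functoriality with respect to characters $C\to\Gm$. The last assertion is clear from the construction.
\end{proof}

\begin{lemma}\label{l:local}
Let $K$ be local, and let $n$ be a prime power.
\begin{enumerate}
\item The image of $B_n(K,G)\to Z_n(K)^*$ lies in $Z_n(K)^D$.
\item If $G$ is commutative and $n$ is large, then $B_n(K,G)\isoto Z_n(K)^D$.
\item The following maps are topological embeddings: $Z_n(K)\to Z_n(L)$ for $L/K$ finite; $Z_{G^\natural,n}(K)\to Z_{G,n}(K)$; and $Z_{G,n}(K)\to Z_{C,n}(K)$ for a good group $G$ with Cartan subgroup $C$.
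\item $Z_n(K)$ is Hausdorff.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) We may assume $\ell=p$. The class $\Cor_{L/K}(\chi\cup g)$ sends $z$ to plus or minus the invariant of the cyclic algebra $(\chi,z(g))$. By local class field theory, as $\chi$ varies we obtain exactly the continuous characters of $L^\times/n$, evaluated at $z(g)$. Every continuous character of $Z_n(K)$ extends to a finite quotient of a finite product of groups $L^\times/n$. So by (B3) the image is equal to $Z_n(K)^D$.

(2) By Lemma \ref{l:Bcomm} and Fact \ref{f:dual}(a), the pairing has trivial kernel on both sides. This suffices for $\ell\ne p$, where $Z_n(K)$ is finite. For $\ell=p$ surjectivity was shown in (1).

(3) Let $\ell=p$. For $L'/L$ finite separable, $L^\times/n\to L'^\times/n$ is a continuous injection of compact groups. So the topology depends only on the set of homomorphisms $Z_n(K)\to K^{s\times}/n$ given by the elements of $G(K^s)^{\rm ab}$. This proves the first case. The other two follow because $G(K^s)\to G^\natural(K^s)$ is surjective, and, for good $G$, so is $C(K^s)\to G(K^s)^{\rm ab}$, by \eqref{e:points} and Lemma \ref{l:cover}(1).

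(4) By (3) we may assume that $G$ is commutative, and we may enlarge $n$. Then the continuous characters separate points, by the proof of (2).
\end{proof}

\subsection{The groups $M_G(K)$}
The open subgroups of $Z_n(K)$ form a basis of neighborhoods of $0$. Hence a continuous character of a subgroup always extends to a continuous character of $Z_n(K)$.

\begin{lemma}\label{l:M}
\begin{enumerate}
\item The map $M_G(K)\to X(K)^\vee$ is surjective, and its kernel is killed by $e$. For large $n$, independently of $K$, we have $M_G(K)/n=Z_n(K)^D$.
\item Let $K\subseteq L$ with $X(K)=X(L)$, and suppose that $K$ is global or that $L/K$ is finite. Then $M_G(L)\to M_G(K)$ is surjective, also on torsion subgroups.
\item If $G$ is good and $K$ splits the maximal torus of a Cartan subgroup $C$, then $0\to M_\tC(K)\to M_C(K)\to M_G(K)\to0$ is exact.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $m$ be a multiple of $e$. Then $Z=Z_m+X\otimes\Q/\Z$, and the two summands meet in $X/m$. In each $Z_{mm'}$ the subgroup $Z_m$ is closed of finite index, hence open. Therefore
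\[M_G(K)=Z_m(K)^D\times_{(X(K)/m)^*}X(K)^\vee,\]
and both maps to $(X(K)/m)^*$ are surjective. It follows that both projections are surjective and that the first has kernel $mM_G(K)$. This proves (1). It also proves (2), because $Z_m(L)^D\to Z_m(K)^D$ is surjective by Lemma \ref{l:local}(3,4); note that $Z_m(K)$ is finite for global $K$, by Fact \ref{f:dual}(d).

(3) By Fact \ref{f:CGP}(d), $\tC_{K^s}$ is open in an affine space, so $Z_\tC(K)=X_\tC(K)\otimes\Q/\Z$. By Lemma \ref{l:Z}(2) the sequence $0\to Z_G\to Z_C\to Z_\tC\to0$ is exact, and each $Z_{G,m}$ is open in $Z_{C,m}$. So the groups $\widehat M$ of all characters that are continuous on every $Z_m$ form a short exact sequence. Now $M=\ker[\widehat M\to X^\vee\otimes\widehat\Z/\Z]$. The three targets form a short exact sequence, since $\widehat\Z/\Z$ is a $\Q$-vector space. For $\tC$ the map is surjective. Apply the snake lemma.
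\end{proof}

\section{The global invariant}\label{s:inv}

\subsection{The modules $M_G[V_E]_0$}
Let $E/F$ be a finite Galois extension with group $\G$ such that $X_G(E)=X_G(F^s)$. We put
\[Y_E(G)=(M_G[V_E]_0)_\G\,.\]
For $v\in V_F$, the sum of the restrictions $M_G(E_w)\to M_G(F_v)$ over $w|v$ defines a map $l_v\colon Y_E(G)\to M_G(F_v)$. Let $\lambda_v$ be its composite with $M_G(F_v)\to X_G(F_v)^\vee$. For $E'\supseteq E$ we obtain in the same way a map $M_G[V_{E'}]_0\to M_G[V_E]_0$, compatible with the $l_v$.

\begin{lemma}\label{l:Y}
\begin{enumerate}
\item The group $Y_E(G)_\Tors$ equals $\bigcap_v\ker\lambda_v$ and has finite exponent.
\item For large $n$ we have $M_G[V_E]_0/n=\ker\big[\bigoplus_wZ_n(E_w)^D\to Z_n(E)^*\big]$.
\item The map $M_G[V_{E'}]_0\to M_G[V_E]_0$ is surjective.
\item If $G$ is good and $E$ splits the maximal torus of a Cartan subgroup $C$, then $0\to M_\tC[V_E]_0\to M_C[V_E]_0\to M_G[V_E]_0\to0$ is exact. Hence $Y_E(G)=\coker[Y_E(\tC)\to Y_E(C)]$.
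\end{enumerate}
In {\rm(3)} and {\rm(4)}, an element supported above a non-empty set $\Sigma\subseteq V_F$ has a preimage supported above $\Sigma$.
\end{lemma}

\begin{proof}
(1) The class $y$ of $m\in M_G[V_E]_0$ is torsion if and only if the norm $N_\G m$ is torsion, and then $e|\G|y=0$. By Lemma \ref{l:M}(1) this means that the image of $N_\G m$ in each $X(E_w)^\vee$ is zero. That image is invariant under the decomposition group of $w$, and on the invariants $X(F_v)$ it equals $[E_w:F_v]\lambda_v(y)$. So it is zero if and only if $\lambda_v(y)=0$.

(2) This follows from Lemma \ref{l:M}(1,2) and the snake lemma for multiplication by $n$.

(3) Let $\Delta=\Gal(E'/E)$, with augmentation ideal $I_\Delta$. For global $K$ we have $Z(K)=M_G(K)^*$, by Fact \ref{f:dual}(d). Since $Z(E)=Z(E')^\Delta$, the kernel of $M_G(E')\to M_G(E)$ is $I_\Delta M_G(E')$. Let $S$ be the sum of the groups $M_G(E'_{w'})$ over the places $w'$ above $\Sigma$. By Lemma \ref{l:M}(2) the given element lifts to $m'\in S$, and $S\to M_G(E')$ is surjective. The image of $m'$ lies in $I_\Delta M_G(E')$, so we can make it zero by adding an element of $I_\Delta S$. The result is still a lift.

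(4) Apply Lemma \ref{l:M}(2,3) and the snake lemma to the sums over the places above $\Sigma$.
\end{proof}

\subsection{Definition of the invariant}

\begin{lemma}\label{l:finite}
Let $y\in B_n(E,G)$. The characters $\inv_w\langle y_w,\cdot\,\rangle\in Z_n(E_w)^D$ vanish for almost all $w$, and their sum vanishes on $Z_n(E)$.
\end{lemma}

\begin{proof}
The second assertion is the reciprocity law for $\Br E$. For $\ell\ne p$ the first holds because $A_n$ is finite. Let $\ell=p$. We may replace $G$ by $G^\natural$, and then by a Cartan subgroup $C$, since $A_n(C)\to A_n(G^\natural)$ is surjective. By (B3) it suffices to show that a class $\chi\cup g$ over a global field $L$ is locally trivial almost everywhere. At almost all places $\chi$ is unramified and $g$ is integral for a smooth model of $C$ with connected fibers. By Lang's theorem $g$ is then a norm from the local extension cut out by $\chi$, so $\chi\cup g=0$ there.
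\end{proof}

For large $n$, Lemmas \ref{l:finite} and \ref{l:Y}(2) give a $\G$-equivariant homomorphism $B_n(E,G)\to M_G[V_E]_0/n$. Taking coinvariants and using (B2), we obtain
\[\theta_n\colon B_n(F,G)\to Y_E(G)/n.\]
The maps $\theta_n$ are functorial in $G$ and compatible with reduction from $\ell n$ to $n$. Since corestriction preserves local invariants, the projection formula shows that they are compatible with $Y_{E'}(G)\to Y_E(G)$, and that
\begin{equation}\label{e:loc}
l_v(\theta_n y)(z)=\inv_v\langle y_v,z\rangle\qquad\text{for }z\in Z_n(F_v).
\end{equation}

\begin{definition}\label{d:kappa}
For $x\in H^1(F,G)$ we denote by $\kappa(x)=\kappa_E(x)$ the element of $Y_E(G)_\Tors$ whose image in $Y_E(G)/n$ is $\theta_n b_n(x)$ for large $n$.
\end{definition}

There is at most one such element, because $Y_E(G)_\Tors$ has finite exponent. Its existence is proved in Theorem \ref{t:comm} and Proposition \ref{p:exist}.

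\subsection{The commutative case}

\begin{theorem}\label{t:comm}
Let $C$ be a commutative linear group, and let $E$ be adapted to $C$. Then $\kappa$ exists and is an isomorphism $H^1(F,C)\isoto Y_E(C)_\Tors$. Moreover, there is a functorial isomorphism $H^2(F,C)\isoto Y_E(C)\otimes\Q/\Z$.
\end{theorem}

\begin{proof}
Write $Y=Y_E(C)$, and let $n$ be a large power of $\ell$. By Lemmas \ref{l:local}(2) and \ref{l:finite} we have a complex
\[B_n(E,C)\to\textstyle\bigoplus_wB_n(E_w,C)\to Z_n(E)^*.\]
By Lemma \ref{l:Bcomm} it contains the $\ell$-primary part of the sequence in Fact \ref{f:dual}(b) for $i=1$, and the quotient is the $n$-torsion of the sequence for $i=2$. By Lemma \ref{l:Sha}(1) the latter sequence is left exact, hence so is its $n$-torsion. Using Lemma \ref{l:Y}(2) we get an exact sequence
\[0\to\Sha^1(E,C)\{\ell\}\to B_n(E,C)\to M_C[V_E]_0/n\to0.\]
Take coinvariants. By Lemma \ref{l:Sha}(2) the first term maps to zero in $B_n(F,C)$. So $\theta_n\colon B_n(F,C)\to Y/n$ is bijective.

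Now $n$ kills $H^1(F,C)\{\ell\}$ and $Y\{\ell\}$, so these groups embed into $B_n(F,C)$ and $Y/n$. By Lemma \ref{l:Bcomm} the first is the image of $B_{n^2}(F,C)[n]\to B_n(F,C)$. The second is the image of $(Y/n^2)[n]\to Y/n$, because $ny=n^2y'$ implies $y-ny'\in Y[n]$. Hence $\theta_n$ identifies the two groups, which proves the first assertion.

On the quotients $\theta_n$ induces $H^2(F,C)[n]\isoto(Y/Y_\Tors)/n$. Multiplication by $\ell$ from level $\ell n$ to level $n$ corresponds to the projection, which is surjective. So the inclusion of level $n$ into level $\ell n$ corresponds to multiplication by $\ell$. It remains to pass to the limit and to sum over $\ell$.
\end{proof}

\section{Galois cohomology of linear groups}\label{s:general}

\subsection{Reduction to a Cartan subgroup}

\begin{proposition}\label{p:cartan}
If $G$ is good, then every $x\in H^1(F,G)$ comes from a Cartan subgroup.
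\end{proposition}

\begin{proof}
Let $\Sigma$ be a finite non-empty set of places outside which $x$ is locally trivial. By Lemma \ref{l:cover}(3) there is a Cartan subgroup $C$ with $X_\tC(F_v)=0$ for $v\in\Sigma$. By Proposition \ref{p:good} the inclusion of crossed modules $(\tC\to C)\subseteq(\tG\to G)$ is a quasi-isomorphism on $K^s$-points. It therefore induces a bijection on $H^1$ \cite[Proposition 5.6]{Noo11}, and we get a map
\[\mathrm{ab}\colon H^1(K,G)\to H^1(K,\tG\to G)=H^1(K,\tC\to C).\]
The description by cocycles in \cite[Appendix B]{BK26} shows that two cocycles $c,c'$ have the same image only if $c'$ is cohomologous to $\rho(a)c$ for a cocycle $a$ in ${}_c\tG$. So for $K=F$ the map $\mathrm{ab}$ is injective, by Lemma \ref{l:cover}(2).

The image of $\mathrm{ab}(x)$ in $H^2(F,\tC)$ is locally trivial outside $\Sigma$. It is also trivial at $v\in\Sigma$, since there $H^2(F_v,\tC)=0$ by Fact \ref{f:dual}(a). By Lemma \ref{l:Sha}(1) it is zero. So $\mathrm{ab}(x)$ comes from $H^1(F,C)$, and by injectivity so does $x$.
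\end{proof}

\begin{proposition}\label{p:exist}
For every linear group $G$ and every $E$ with $X_G(E)=X_G(F^s)$, the map $\kappa_E$ exists. It is functorial in $G$ and compatible with $Y_{E'}(G)\to Y_E(G)$. Moreover:
\begin{enumerate}
\item $\kappa(\tau_cx)=\kappa(x)+\kappa(c)$ for $c\in Z^1(F,G)$ and $x\in H^1(F,{}_cG)$.
\item $l_v\kappa(x)$ sends $z\in Z_G(F_v)$ to the invariant of the obstruction to lifting $x_v$ to $z$.
\item For $\G'=\Gal(E/F')\subseteq\G$, restriction to $F'$ corresponds under $\kappa$ to the transfer from $\G$-coinvariants to $\G'$-coinvariants.
\end{enumerate}
\end{proposition}

\begin{proof}
We have $Y_E(G)=Y_E(G^\natural)$ by Lemmas \ref{l:Z}(1) and \ref{l:local}(3). So for existence we may assume that $G$ is good. Let $x$ come from $c\in H^1(F,C)$, and choose $E'\supseteq E$ adapted to $C$. The image of $\kappa_{E'}(c)$ in $Y_E(G)$ satisfies Definition \ref{d:kappa}. The remaining assertions can be checked modulo large $n$. There they follow from the functoriality of $\theta_n$ and $b_n$, from (B4), from \eqref{e:loc}, and from the double coset formula for the restriction of a corestriction.
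\end{proof}

\subsection{Computation in terms of $M_G$}

\begin{theorem}\label{t:bij}
The map $\kappa_E$ is surjective. If $G$ satisfies {\rm(C)} and $E$ is adapted to some Cartan subgroup $C_0$ of $G^\natural$, then $\kappa_E$ is bijective.
\end{theorem}

\begin{proof}
By Lemma \ref{l:natural} we may assume that $G$ is good.

\emph{Surjectivity.} Represent $y\in Y_E(G)_\Tors$ by an element supported above a finite non-empty set $\Sigma$. Choose a Cartan subgroup $C$ with $X_\tC(F_v)=0$ for $v\in\Sigma$, and choose $E'\supseteq E$ adapted to $C$. By Lemma \ref{l:Y} we can lift $y$ to $y'\in Y_{E'}(C)$ with $\lambda_v(y')=0$ for $v\notin\Sigma$. For $v\in\Sigma$ we have $X_C(F_v)=X_G(F_v)$, so $\lambda_v(y')=\lambda_v(y)=0$. Hence $y'$ is torsion by Lemma \ref{l:Y}(1). By Theorem \ref{t:comm} it is the invariant of a class in $H^1(F,C)$, and the image of this class in $H^1(F,G)$ has invariant $y$.

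\emph{Independence of $E$.} Let $E$ be adapted to $C_0$, and let $E'\supseteq E$. The map $Y_{E'}(C_0)\to Y_E(C_0)$ is surjective with torsion kernel by Lemma \ref{l:Y}(1,3), and injective on torsion by Theorem \ref{t:comm}. So it is bijective. Since $Y_{E'}(\tC_0)\to Y_E(\tC_0)$ is surjective, Lemma \ref{l:Y}(4) gives $Y_{E'}(G)\isoto Y_E(G)$.

\emph{Injectivity.} Two classes with the same $\kappa_E$ thus have the same $\kappa_{E'}$ for all $E'\supseteq E$. Twisted forms of $G$ are good. So by Proposition \ref{p:exist}(1) it suffices to show that a class $x$ with $\kappa_{E'}(x)=0$ for all such $E'$ is trivial. Let $x$ come from $c\in H^1(F,C)$, and take $E'$ adapted to $C$ and to $\tC$. By Lemma \ref{l:Y}(4), $\kappa_{E'}(c)$ is the image of some $\tilde y\in Y_{E'}(\tC)$. The maps $X_\tC(F_v)^\vee\to X_C(F_v)^\vee$ are injective by Lemma \ref{l:Z}(2), so $\tilde y$ is torsion by Lemma \ref{l:Y}(1). By Theorem \ref{t:comm}, $c$ comes from $H^1(F,\tC)$. Therefore $x$ comes from $H^1(F,\tG)=1$.
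\end{proof}

\subsection{Unirational groups}
The \emph{cckp-kernel} of a unipotent linear group is its largest central $p$-torsion linear subgroup. It is non-trivial if the group is. If the group is wound, then so is the quotient by its cckp-kernel \cite[B.3.2]{CGP15}. We also need the following result.

\begin{fact}[Rosengarten {\cite[Theorem 1.8]{Ros23c}}]\label{f:perma}
Over a field of degree of imperfection one, every commutative $p$-torsion wound group is the quotient of a commutative pseudo-reductive group by its maximal torus.
\end{fact}

Part (2) of the next lemma is due to Rosengarten \cite{Ros23b}, and part (1) is close to the description of unirational wound groups by Overkamp and Suzuki \cite{OS23}. We include short proofs.

\begin{lemma}\label{l:uni}
Let $\Omega=F^s$.
\begin{enumerate}
\item If $Q$ is a commutative unirational linear $\Omega$-group, then $\Ex_Q(\Omega)$ is finite, and it maps onto $\Ex_Q(\Omega')$ for every separable extension $\Omega'/\Omega$.
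\item A unirational wound $\Omega$-group $W$ is commutative.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The group $Q$ is generated by rational curves. By the universal property of generalized Jacobians \cite[\S10.3]{BLR90}, we have $Q=J/I$ with $J=R_{D/\Omega}\Gm$ for a finite $\Omega$-scheme $D$. As $J$ is open in an affine space, $\Ex_Q(\Omega')$ is a quotient of the character group of $I_{\Omega'}$. That group is finitely generated, and its elements are defined over $\overline\Omega\cap\Omega'=\Omega$. Finally, $\Ex_Q(\Omega)$ is torsion.

(2) Let $A$ be the cckp-kernel. By induction $Q=W/A$ is commutative, and the commutator is a biadditive map $b\colon Q\times Q\to A$. For $z\in\Ex_A(\Omega)$ consider the homomorphism $Q(\Omega)\to\Ex_Q(\Omega)$ given by $g\mapsto b(\cdot,g)^*z$. By (1), applied to the function field of $Q$, it is constant on a dense open set, hence zero. So each $b(\cdot,g)$ lifts to the commutative pseudo-reductive group attached to $A$ by Fact \ref{f:perma}. That group has no non-trivial unipotent linear subgroup, so $b=0$.
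\end{proof}

\begin{proof}[Proof of Theorem \ref{t:uni}]
We may assume that $\Rus(G)=1$. Let $C=Z_G(T)$ be a Cartan subgroup. Over $F^s$ it is a direct factor of an open cell of $G$ \cite[2.1.8]{CGP15}, hence unirational. By Lemmas \ref{l:qred} and \ref{l:uni}(2), $C/T$ is commutative. So the unipotent group $\D C$ lies in $T$ and is trivial. Thus $G$ is good.

By Lemmas \ref{l:uni}(1) and \ref{l:Z}(2), the group $\Ex_G(F^s)$ is finite and $Z_G(F^s)=Z_G(F_v^s)$. Hence $M$ is finitely generated and $Z_G(F^s)=M^*$. For $E$ as in the theorem we get $M_G(E_w)=M_G(E)=M$, so $M_G[V_E]_0=M[V_E]_0$. If $G$ is reductive, then Lemma \ref{l:M}(3) identifies $M$ with $X_*(T)$ modulo the coroot lattice.

By Theorem \ref{t:bij} it remains to see that $Y_{E'}(G)\to Y_E(G)$ is injective for $E'\supseteq E$. Its kernel is generated by the classes of $m\cdot(\delta u-u)$, where $m\in M$, $u\in V_{E'}$ and $\delta\in\Gal(E'/E)$. By Chebotarev's theorem $\delta$ fixes a place $u_0$, and then $m\cdot(\delta u-u)=(\delta-1)(m\cdot(u-u_0))$ has class zero.
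\end{proof}

\section{Groups for which the formula fails}\label{s:wound}

\subsection{Local points of wound groups}
The purpose of this subsection is to describe the points of a wound group modulo its integral points, uniformly in the place. For commutative groups this is related to the global N\'eron models of \cite{OS23}, which we do not use.

Let $E$ be a global function field. Choose a domain $R$ with fraction field $E$ that is \'etale over $\mathbb F_p[t]$; we allow ourselves to invert finitely many elements of $R$. Let $\tau\colon R\to R[[\pi]]$ be the unique lift of the identity with $\tau(t)=t+\pi$. Rings of power series over $R$-algebras are regarded as $R$-algebras through $\tau$. For a maximal ideal $w$ of $R$ with residue field $k_w$, the map $\tau$ identifies the completion $O_w$ with $k_w[[\pi]]$.

Let $R'$ run over the finitely generated $R$-subalgebras of an algebraic closure $\overline E$, and put
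\[\cO=\bigcup R'[[\pi]],\qquad\cL=\cO[\pi^{-1}]=\bigcup R'((\pi)).\]
Then $\cO$ is a henselian discrete valuation ring with residue field $\overline E$, and $\tau$ extends to $E\to\cO$. We have $\Br\cL=0$. Indeed, this holds for the completion of $\cL$, and a smooth variety with a point over the completion has one over $\cL$ \cite[\S3.6, Corollary 10]{BLR90}.

A \emph{specialization} is a homomorphism of $R$-algebras $s\colon R'\to k_w$. It induces a homomorphism $s\colon R'((\pi))\to E_w$. We say that a statement holds \emph{for generic $s$} if, for some $R'$, it holds for all specializations of $R'$. Any given $R'$ has a specialization at almost every place $w$ that splits completely in the separable closure of $E$ in the fraction field of $R'$.

A \emph{$p$-polynomial} is an additive polynomial $P(y_1,\dots,y_r)$. Its \emph{principal part} $P_0=\sum c_iy_i^{q_i}$ consists of the leading terms in the individual variables.

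\begin{lemma}\label{l:poly}
Let $P$ be a separable $p$-polynomial over $E$ whose principal part has no non-trivial zero in $E^r$, and let $c\in\cL$. There is a finite set $\Phi\subset\cL^r$ of solutions of $P(y)=c$ such that, for generic $s$, every solution of $P(y)=s(c)$ in $E_w^r$ lies in $s(\Phi)+O_w^r$.
\end{lemma}

\begin{proof}
We may assume that the non-zero coefficients of $P$ are units in $R$. Let $q=\max q_i$. By hypothesis the elements $c_it^{jq_i}$, for $0\le j<q/q_i$, are linearly independent over the subfield $E^q$. After shrinking, they are part of a basis of $R$ over $R^q$.

Let $k$ be $\overline E$ or some $k_w$, and let $O=k[[\pi]]$. Then $O=R\otimes_{R^q}k[[\pi^q]]$, since $1,\tau(t),\dots,\tau(t)^{q-1}$ is a basis of $O$ over $k[[\pi^q]]$. For $y\in k((\pi))^r$ write $y_i=\sum_{j<q/q_i}\tau(t)^ja_{ij}^{q/q_i}$. Then $P_0(y)=\sum\tau(c_it^{jq_i})a_{ij}^q$, and therefore
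\begin{equation}\label{e:int}
P_0(y)\in O\iff y\in O^r.
\end{equation}

We first bound the poles. Put $\Lambda_h=\prod_i\pi^{-hq/q_i}O$. By \eqref{e:int} and homogeneity, $y\in\Lambda_h$ if and only if $P_0(y)\in\pi^{-hq}O$. For $y\in\Lambda_h$ and $h\ge2$, the pole of $(P-P_0)(y)$ has order at most $hq/p\le(h-1)q$. Choose $h_0\ge1$ with $c\in\pi^{-h_0q}\cO$. By descending induction on $h$, the relation $P(y)\in\pi^{-h_0q}O$ implies $y\in\Lambda_{h_0}$.

So the congruence $P(y)\equiv c$ modulo power series is a finite system of polynomial equations, over some $R'$, in the finitely many polar coefficients of $y\in\Lambda_{h_0}$. Give the coefficients of $y_i$ the weight $q/q_i$. Then all terms have weight at most $q$, and the parts of weight $q$ express the congruence $P_0(y)\equiv0$. By \eqref{e:int} these parts have no non-trivial common zero over $\overline E$, so they generate an ideal of finite codimension. The same then holds for the equations themselves. Thus the system has finitely many solutions over $\overline E$. After enlarging $R'$, these give sections that cover the $R'$-scheme of solutions. So for generic $s$ they specialize onto the solutions over $k_w$.

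Finally, $P\colon\cO^r\to\cO$ is surjective, because $P$ is smooth and surjective and $\cO$ is strictly henselian. So each solution of the congruence over $\overline E$ is the polar part of a solution of $P(y)=c$. Let $\Phi$ contain one such solution for each.
\end{proof}

\begin{lemma}\label{l:wound}
Let $W$ be a wound unipotent $E$-group, extended to a smooth group scheme over $R$. There is a finite set $\Phi\subset W(\cL)$ such that $W(E_w)=s(\Phi)\cdot W(O_w)$ for generic $s$.
\end{lemma}

\begin{proof}
We use induction on the dimension. Let $A$ be the cckp-kernel, and let $\overline\Phi$ be a set as required for $\overline W=W/A$. By \cite[B.1.7, B.1.13]{CGP15}, $A$ is the kernel of a $p$-polynomial $P$ as in Lemma \ref{l:poly}. After shrinking $R$, the maps $W(O_w)\to\overline W(O_w)$ are surjective by Lang's theorem. So every coset in $W(E_w)/W(O_w)$ meets the fiber over $s(b)$ for some $b\in\overline\Phi$. The fiber over $b$ is an $A$-torsor over $\cL$, hence is isomorphic to a torsor $P(y)=c$. The isomorphism is defined over some $R'((\pi))$. Apply Lemma \ref{l:poly} to each of these finitely many torsors.
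\end{proof}

\subsection{The fibers of $\kappa$ are infinite}

\begin{theorem}\label{t:infinite}
If $G$ does not satisfy {\rm(C)}, then every fiber of $\kappa$ is infinite.
\end{theorem}

\begin{proof}
The fibers are non-empty by Theorem \ref{t:bij}. By twisting it suffices to treat $\kappa^{-1}(0)$, and by Lemma \ref{l:natural} we may assume that $\Rus(G)=1$. Let $C=Z_G(T)$ be a Cartan subgroup. It is nilpotent and not commutative. So the last non-trivial term of its lower central series contains a non-trivial $p$-torsion linear subgroup $N\subseteq\D C$. By Lemma \ref{l:qred}, $N$ is central in $G$ and $W=C/T$ is wound. Since $N$ dies in $G^\natural$, the image of $H^1(F,N)$ in $H^1(F,G)$ lies in $\kappa^{-1}(0)$.

The group $N$ is the kernel of a separable $p$-polynomial $P$. Hence $H^1(K,N)=K/P(K^r)$, and $P(F_v^r)$ is open in $F_v$. By weak approximation, $H^1(F,N)$ maps onto $\prod_{v\in\Sigma}H^1(F_v,N)$ for every finite set $\Sigma$. It is therefore enough to show that
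\begin{equation}\label{e:claim}
H^1(F_v,N)\to H^1(F_v,G)\ \text{ is non-trivial for infinitely many }v.
\end{equation}

The group $N$ embeds into the cckp-kernel $A$ of $W$. Put $\overline W=W/A$. By Fact \ref{f:perma} there is an extension of $A$ by a torus that is commutative and pseudo-reductive. It stays so over $F^s$, hence it does not split over $N_{F^s}$. So some $z\in\Ex_A(F^s)$ has non-zero restriction to $N$. Choose a finite Galois extension $E/F$ that splits $T$ and over which $z$ is defined.

Let $\beta\in H^2(\overline W_E,\Gm)$ be the obstruction to lifting the $A$-torsor $W\to\overline W$ to $z$. For $K\supseteq E$, evaluation of $\beta$ is the composite
\[\overline W(K)\xrightarrow{\ \delta\ }H^1(K,A)\xrightarrow{\ z\ }\Br K,\]
which is a homomorphism because $A$ is central. Extend $\overline W_E$ and $\beta$ over $R$, and take $\Phi\subset\overline W(\cL)$ as in Lemma \ref{l:wound}. Since $\Br\cL=0$, the values of $\beta$ on $\Phi$ vanish over some $R'((\pi))$. So $\beta$ vanishes on $s(\Phi)$ for generic $s$. It vanishes on $\overline W(O_w)$ because $\Br O_w=0$. By Lemma \ref{l:wound} it vanishes on all of $\overline W(E_w)$. This applies to almost all places that split completely in a certain finite separable extension of $E$. So there are infinitely many $v\in V_F$ with an embedding $E\subset F_v$ for which $\beta(\overline W(F_v))=0$.

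Fix such a $v$ and put $K=F_v$. As $\Ex_N=Z_N$, the restriction of $z$ to $N$ is still non-zero over $K$. By Fact \ref{f:dual}(a) there is $x\in H^1(K,N)$ that pairs non-trivially with $z$. Then the image of $x$ in $H^1(K,A)$ is not in $\delta(\overline W(K))$. So $x$ has non-trivial image in $H^1(K,W)$, and hence in $H^1(K,C)$.

Since $T_K$ is split, it has a cocharacter with centralizer $C_K$. The associated pseudo-parabolic subgroup $B$ retracts onto $C_K$, and $G(K)\to(G/B)(K)$ is surjective \cite[2.1.8, C.2.1]{CGP15}. So both maps in $H^1(K,C)\to H^1(K,B)\to H^1(K,G)$ have trivial kernel. This proves \eqref{e:claim}.
\end{proof}

\end{document}
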